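# The third term and the optimal remainder in the exit problem for density dependent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a density dependent Markov chain whose fluid limit touches the boundary of a domain at finitely many points, with nondegenerate noise normal to the boundary at each. Two terms of the probability of not exiting were known, with error $O(n^{-1/4+o(1)})$. We find the third term, of order $n^{-1/3}$, and prove that the remainder is $O(n^{-1/2})$, which is best possible. For the 2-core of random hypergraphs this solves a problem of Dembo and Montanari.

## 1. Previous results and what is new

Dembo and Montanari [DM] expanded the probability that a random hypergraph in the critical window has a 2-core. They obtained a Gaussian term, a correction of order $n^{-1/6}$, and an error $O(n^{-c})$ for every $c<5/26$. In their Remark 2.4 they conjecture that the next term has order $n^{-1/3}$, and add: "Determining its form is an open problem."

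Szczegot [S, Theorem 1.1] extended the two-term expansion to general density dependent chains with several tangencies. If the kernel is within $O(n^{-1+\omega})$ of its limit, his error is $O(n^{-c})$ for every $c<\min(1/4,\,1/2-\omega)$. I know of no later improvement. Recent work on this window [W] still quotes the expansion of [DM].

More is known for Gaussian processes. For one-dimensional Brownian motion and a single sharply curved boundary, Barbour [B] gave a refined normal approximation with error $O(n^{-1/2}\log n)$; see also Daniels and Skyrme [DS]. The idea of absorbing the corrections into the parameters of a normal law comes from that work.

This paper proves the following.

* The $n^{-1/3}$ term is identified, in any dimension and for any number of tangencies.
* The remainder is $O(n^{-1/2+\omega})$, with no logarithmic loss. This is optimal for every $\omega\in[0,1/2)$.
* The boundary may be curved, and the process need not be Markov. Only three conditional moments of its bounded increments are used.

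One hypothesis is stronger than in [S]. I assume that the variance $G_i$ normal to the boundary is positive at each tangency, whereas [S] assumes only that the limiting covariance matrix is nonsingular. The condition says exactly that each coefficient $\Lambda_i$ of the $n^{-1/6}$ correction is nonzero. It holds in the hypergraph theorems of [DM] and [S]. The case $G_i=0$ is not treated here.

The proof does not use the couplings of [DM, S]. It combines Lindeberg's replacement method with a Brownian survival function, evaluated at a state-dependent time and adjusted by an Edgeworth-type corrector.

## 2. Results

Fix $K,\bar\theta>0$ and $\omega\in[0,1/2)$, and put $\eta=n^{-1/2+\omega}$.

**(A1)** $F,G,H$ are functions on $\mathbb R^d$ with $DF,G,H$ Lipschitz, and $y'=F(y)$ on $[0,\bar\theta]$. For each $t$, some law $\mathsf W_t$ on the ball of radius $K$ has mean $F(y(t))$, covariance $G(y(t))$ and third central moment tensor $H(y(t))$.

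**(A2)** $D=\{x:\psi_j(x)>0\text{ for all }j\}$, for finitely many $C^3$ functions $\psi_j$. The path $y$ lies in $D$ except at times $0<\theta_1<\dots<\theta_N<\bar\theta$. At $y(\theta_i)$ exactly one function $\psi_{j(i)}$ vanishes. With $f_i=\psi_{j(i)}\circ y$ and $m_i=\nabla\psi_{j(i)}(y(\theta_i))$,
$$F_i:=f_i''(\theta_i)>0,\qquad G_i:=m_i^\top G(y(\theta_i))m_i>0 .$$

**(A3)** $(Z_k)$ is adapted to $(\mathcal F_k)$, and $\sigma=\min\{k:Z_k/n\notin D\}$. Whenever $k<\sigma\wedge n\bar\theta$ and $|Z_k/n-y(k/n)|\le1/K$, the increment $Z_{k+1}-Z_k$ has norm at most $K$. Its conditional mean is then within $Kn^{-1+\omega}$ of $F(Z_k/n)$, and its conditional covariance and third central moments are within $Kn^{-1/2}$ of $G(Z_k/n)$ and $H(Z_k/n)$.

The chains of [S] satisfy (A1) and (A3). Take for $F,G,H$ the moments of the limiting kernel, extended from the polytope by Whitney's theorem. This uses only that $DF$ is Lipschitz and that the kernel is Lipschitz in total variation, both of which [S] also uses.

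Let $B'=DF(y)B$ with $B(0)=I$, and define
$$V=B^{-1}G(y)B^{-\top},\quad a_i=B(\theta_i)^\top m_i,\quad \Lambda_i=F_i^{-1/3}G_i^{2/3},\quad \Sigma^t_{ij}=\int_t^{\theta_i\wedge\theta_j}a_i^\top Va_j .$$
The matrix $\Sigma^0$ is positive definite. Indeed,
$$\lambda^\top\Sigma^0\lambda=\int\Big|V(t)^{1/2}\sum_{i:\theta_i>t}\lambda_ia_i\Big|^2dt ,$$
and if $i$ is the last index with $\lambda_i\ne0$, the integrand is positive just before $\theta_i$.

Let $W$ be a two-sided standard Brownian motion. Let $M=-\min_\tau(W_\tau+\tau^2/2)$, and let $T$ be the almost surely unique minimiser. Put
$$\Omega=\mathbb EM=0.99619\ldots,\qquad \kappa=\mathbb E|T|-\operatorname{Var}M .$$
The constant $\Omega$ is the one in [DM, S]. Both constants can be expressed through Airy functions [G, JLM], and Lemma 4 shows that $0<\kappa<\Omega^2$.

Write $\Phi_S$ for the distribution function of $\mathcal N(0,S)$, and set
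$$\Psi_n(S,u)=\Phi_{S-\kappa n^{-1/3}\operatorname{diag}(\Lambda_i^2)}\big(u-\Omega n^{-1/6}\Lambda\big).$$

**Theorem 1.** Assume (A1)–(A3), and let $Z_0=ny(0)+\sqrt n\,x$ with $|x|\le\log n$. For large $n$,
$$\big|\mathbb P(\sigma>n\bar\theta)-\Psi_n\big(\Sigma^0,(a_i\cdot x)_i\big)\big|\le C(1+|x|^2)\,n^{-1/2+\omega},$$
where $C$ depends only on the fixed data in (A1)–(A3).

For a random start, put $X_0=n^{-1/2}(Z_0-ny(0))$ and assume the following.

**(A4)** $\mathbb P(|X_0|>\lambda)\le Ke^{-\lambda^2/K}$ for all $\lambda>0$. Uniformly over upper orthants, the law of $(a_i\cdot X_0)_i$ is within $O(n^{-1/2})$ of a Gaussian law with mean $u+O(n^{-1/2})$ and covariance $(a_i^\top Qa_j)_{ij}+O(n^{-1/2})$, where $Q\ge0$.

The initial conditions of [S] with $\rho_n=rn^{-1/2}$ satisfy (A4), with $u=r\Gamma$ and $Q=\mathbb Q_0$ in his notation. The matrix $\Sigma=\Sigma^0+(a_i^\top Qa_j)_{ij}$ is then his matrix $\Sigma$.

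**Theorem 2.** Under (A1)–(A4),
$$\mathbb P(\sigma>n\bar\theta)=\Psi_n(\Sigma,u)+O(n^{-1/2+\omega}).$$
Equivalently, with all functions evaluated at $u$,
$$\begin{aligned}\mathbb P(\sigma>n\bar\theta)={}&\Phi_\Sigma-n^{-1/6}\,\Omega\sum_i\Lambda_i\partial_i\Phi_\Sigma\\&+\frac{n^{-1/3}}2\Big(\Omega^2\sum_{i,j}\Lambda_i\Lambda_j\partial_i\partial_j\Phi_\Sigma-\kappa\sum_i\Lambda_i^2\partial_i^2\Phi_\Sigma\Big)+O(n^{-1/2+\omega}).\end{aligned}$$
The order of the remainder cannot be improved.

In [S] the leading term is printed as $\Phi_I(\Sigma^{-1/2}u)$. For nondiagonal $\Sigma$ it must be read as $\Phi_\Sigma(u)$, since $\Sigma^{-1/2}$ does not preserve orthants. The same applies to the second term there.

Now let $P_l(n,\rho)$ be the probability of a nonempty 2-core in the model of [DM]. It has $\lfloor n\rho\rfloor$ vertices and $n$ independent hyperedges, each a uniform ordered $l$-tuple of vertices. Let $\rho_c,\alpha_l,\beta_l$ be the constants of [DM, Theorem 2.3], and let $\Phi$ be the standard normal distribution function.

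**Corollary 3.** For $l\ge3$, uniformly for bounded $r$, and with $u=r/\alpha_l$,
$$\begin{aligned}P_l(n,\rho_c+rn^{-1/2})={}&\Phi(-u)+\beta_l\Omega\,\Phi'(u)\,n^{-1/6}\\&+\tfrac12\beta_l^2\big(\mathbb EM^2-\mathbb E|T|\big)\,u\,\Phi'(u)\,n^{-1/3}+O(n^{-1/2}).\end{aligned}$$
Here $\mathbb EM^2-\mathbb E|T|=\Omega^2-\kappa>0$. No approximation continuous in $r$ has uniform error $o(n^{-1/2})$ on $[0,1]$.

Expanding [DM, (2.18)] to second order would miss the term $-\mathbb E|T|$. It comes from the dependence between the local minimum and the global Gaussian fluctuation.

**Notation.** Put $\epsilon=n^{-1/6}$, $L=\log n$, $t_k=k/n$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbol $\tilde O$ hides a power of $L$, while $O$ does not. *Negligible* means $O(n^{-p})$ for every $p$. The variables below are bounded by powers of $n$ or have polynomially bounded moments, so events of negligible probability can be discarded. We write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$, $\Delta$ for a forward difference, and $\|\cdot\|$ for the supremum norm.

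## 3. Brownian motion with parabolic drift

**Lemma 4.** (i) $0<\kappa<\Omega^2$.

(ii) Let $|L'-L|\le1$, and put
$$R_1=\min_{-L'\le\tau\le2L}(W_\tau+\tau^2/2)-W_{-L'},\qquad R_2=W_{2L}-W_{-L'}.$$
Up to negligible errors, $(R_1,R_2)$ has mean $(-\Omega,0)$ and covariance
$$\begin{pmatrix}L'-\kappa&L'\\L'&L'+2L\end{pmatrix}.$$
Its third central moments are $O(1)$ and its fourth moments are $\tilde O(1)$.

*Proof.* For $|\tau|\ge j$ we have $\tau^2/2\ge j^2/4+j|\tau|/4$. The formula for crossing a line then gives $\mathbb P(|T|>j)\le2e^{-j^3/8}$. It follows that $M$ has all moments.

(i) The Malliavin derivative of $M$ has squared norm $|T|$, so the Gaussian Poincaré inequality gives $\operatorname{Var}M\le\mathbb E|T|$. Equality would force $M$ to be Gaussian, but $M$ is nonnegative and nonconstant. Also $\mathbb ET^2=2\Omega/3$, by [P, Theorem 3] and scaling. Hence $\kappa\le(2\Omega/3)^{1/2}<\Omega^2$.

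(ii) Outside a negligible event, $R_1=-M-W_{-L'}$. Shift $W$ in the Cameron–Martin direction $\tau\mapsto\operatorname{Cov}(W_s,W_\tau)$ and differentiate $\mathbb EM$, as in [P]. Since $T$ is symmetric, this gives
$$\operatorname{Cov}(M,W_s)=-\tfrac12\mathbb E\min(|T|,|s|).$$
The stated mean and covariance follow. The bound on fourth moments is clear.

Third central moments are cumulants, so it remains to bound the joint third cumulants of $M,W_{-L'},W_{2L}$. Those not involving $M$ vanish. In the others, expand each $M$ as $\sum_{j\ge1}(M_j-M_{j-1})$, where $M_j$ is defined using only $|\tau|\le j$. The $j$th term has $L^3$ norm $O(e^{-cj})$. If $j$ is the largest index in a cumulant, independence lets us replace each $W_s$ by $W_{s'}$, where $s'$ is the point of $[-j,j]$ nearest to $s$. The resulting series is bounded independently of $L$. ∎

## 4. Reduction to one tangency

Put $X_k=\epsilon^3B(t_k)^{-1}(Z_k-ny(t_k))$. From the first $k$ at which $k=\sigma$ or $|X_k|>2L$, continue $X$ instead with increments $\epsilon^3B(t_k)^{-1}(\Delta_k-F(y(t_k)))$, where the $\Delta_k\sim\mathsf W_{t_k}$ are independent.

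Let $V_3=(B^{-1})^{\otimes3}H(y)$. Both $V$ and $V_3$ are Lipschitz, and for all $k$,
$$\begin{aligned}&|\Delta X_k|\le C\epsilon^3,&&\mathbb E_k\Delta X_k=O\big(\epsilon^6\min\{1,\eta\langle X_k\rangle^2\}\big),\\&\mathbb E_k(\Delta X_k)^{\otimes2}=\epsilon^6V(t_k)+O(\epsilon^9\langle X_k\rangle),\quad&&\mathbb E_k(\Delta X_k)^{\otimes3}=\epsilon^9V_3(t_k)+O(\epsilon^{12}\langle X_k\rangle).\end{aligned}\tag{1}$$
To check the mean before the modification, write $A=DF(y(t_k))$. Then
$$\mathbb E_k[Z_{k+1}-ny(t_{k+1})]=(I+A/n)(Z_k-ny(t_k))+O(\epsilon^6\langle X_k\rangle^2+\epsilon^3\eta),$$
while $B(t_{k+1})^{-1}(I+A/n)=B(t_k)^{-1}+O(n^{-2})$. The other estimates follow because $G$ and $H$ are Lipschitz.

Azuma's maximal inequality gives
$$\mathbb P\Big(\max_{j\le k\le j+m}|X_k-X_j|>\lambda\sqrt{m/n}\ \Big|\ \mathcal F_j\Big)\le Ce^{-c\lambda^2}.\tag{2}$$
Thus $\mathbb E_j\langle X_k\rangle^2\le C\langle X_j\rangle^2$ for $k\ge j$. Also, outside a negligible event,
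$$|X_k-X_j|\le L\big(|t_k-t_j|/\bar\theta\big)^{1/2}\quad\text{for all }j,k.\tag{3}$$
On the event (3) we have $|X_k|\le2L$, so $X$ is unmodified up to time $\sigma$.

Fix $\delta>0$ such that the intervals $[\theta_i-3\delta,\theta_i+3\delta]$ are disjoint subsets of $(0,\bar\theta)$ on which $a_i^\top Va_i\ge G_i/2$ and $f_i(t)\ge F_i(t-\theta_i)^2/4$. Put $a_i(t)=B(t)^\top\nabla\psi_{j(i)}(y(t))$, so that $a_i(\theta_i)=a_i$. For $|X_k|\le3L$,
$$Y^i_k:=\epsilon^{-3}\psi_{j(i)}\big(y(t_k)+\epsilon^3B(t_k)X_k\big)=\epsilon^{-3}f_i(t_k)+a_i(t_k)\cdot X_k+O(\epsilon^3|X_k|^2).\tag{4}$$

Define the clock
$$\bar\tau_i(t)=(\epsilon\Lambda_i)^{-2}\int_{\theta_i}^ta_i^\top Va_i .$$
The $i$th *window* is the set of $k$ with $|\bar\tau_i(t_k)|\le L$. Let $\mathcal E_i$ be the event that $Y^i_k>0$ throughout it.

On (3), the only constraints that can fail are $Y_k^i>0$ with $|t_k-\theta_i|\le\delta$. If such a $k$ is outside the window, then $q=|t_k-\theta_i|\ge c\epsilon^2L$, and so
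$$Y^i_k-Y^i_{\lceil n\theta_i\rceil}\ge\epsilon^{-3}F_iq^2/4-CL\sqrt q>0 .$$
Hence $\{\sigma>n\bar\theta\}$ and $\bigcap_i\mathcal E_i$ differ by a negligible event.

Let $P_{s,t}$ denote convolution with $\mathcal N(0,\int_s^tV)$. Put $s_0=0$ and $s_i=\lceil n(\theta_i+\delta)\rceil/n$. For $t\le s_i$ define
$$\phi_i(t,x)=\Psi_n\big((\Sigma^t_{jl})_{j,l>i},\,(a_j\cdot x)_{j>i}\big),\qquad\phi_N=1,$$
where $\Psi_n$ uses only the indices $j>i$. These covariance matrices are uniformly positive definite, by the argument given for $\Sigma^0$. So each spatial derivative of $\phi_i$ is $O(1)$. Moreover, $\phi_i(s,\cdot)=P_{s,t}\phi_i(t,\cdot)$.

**Proposition 5.** If $X_{ns_{i-1}}=x$ with $|x|\le2L$, then
$$\mathbb E_{ns_{i-1}}\big[1_{\mathcal E_i}\,\phi_i(s_i,X_{ns_i})\big]=\phi_{i-1}(s_{i-1},x)+O(\eta\langle x\rangle^2).$$

Applying this for $i=N,\dots,1$ proves Theorem 1.

Sections 5–8 prove the proposition. Fix $i$, and drop it from $a_i,\theta_i,\Lambda_i,\bar\tau_i,Y^i,\mathcal E_i$. Write $s=s_{i-1}$ and condition on $\mathcal F_{ns}$. Outside a negligible event, (3) holds after time $s$, and then $|X_k|\le3L$.

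## 5. Gaussian comparison without killing

Taylor's formula and (1) give, for $f\in C^4$,
$$\begin{aligned}\mathbb E_kf(X_{k+1})-P_{t_k,t_{k+1}}f(X_k)={}&\tfrac16\epsilon^9V_3(t_k)\cdot\nabla^3f\\&+\epsilon^6\,O\big(\eta\langle X_k\rangle^2|\nabla f|+\epsilon^3\langle X_k\rangle|\nabla^2f|\big)\\&+\epsilon^{12}\,O\big(\langle X_k\rangle|\nabla^3f|+\|\nabla^4f\|\big),\end{aligned}\tag{5}$$
with derivatives evaluated at $X_k$.

Call a derivative *tangential* if all its directions lie in $a^\perp$. Let $[g]_p(x')$ be the largest absolute value at $x'$ of a tangential derivative of $g$, in unit directions, of order between $0$ and $p$.

Suppose $\Xi\sim\mathcal N(0,S)$, where $|S|\le Cq$, $a^\top Sa\ge cq$ and $0<q\le\bar\theta$. Then
$$|\nabla^p\,\mathbb Eg(x'+\Xi)|\le Cq^{-p/2}\big(\mathbb E\,[g]_p(x'+\Xi)^2\big)^{1/2}.\tag{6}$$
Indeed, $e_S=Sa/(a^\top Sa)$ is bounded, and $\Xi-(a\cdot\Xi)e_S$ is independent of $a\cdot\Xi$. Each unit vector is a bounded multiple of $e_S$ plus a bounded vector in $a^\perp$. Put the derivatives along $e_S$ on the density of $a\cdot\Xi$, put the others on $g$, and use Cauchy–Schwarz. In particular, (6) applies to $P_{t,t'}$ with $q=t'-t$ whenever $|t'-\theta|\le\delta$.

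Call $g\in C^7$ *admissible* if $[g]_7=O(1)$ and $\|\nabla^pg\|=\tilde O(\epsilon^{-p})$ for $p\le7$. Call it *localised* if, in addition:

* $g=0$ on $\{a\cdot x'\le-\epsilon\Lambda L^2\}$;
* $[g-g_0]_2$ is negligible on $\{a\cdot x'\ge\epsilon\Lambda L^2\}$, for some $g_0$ with $C^2$ norm $O(1)$.

**Lemma 6.** Let $|t_m-\theta|\le\delta$.

(a) If $g$ is admissible, then $\mathbb Eg(X_m)=P_{s,t_m}g(x)+\tilde O(\eta+\epsilon^2)$.

(b) For each interval $I$ with $|I|\ge\epsilon\Lambda$,
$$\mathbb E[\langle X_m\rangle^2;\,a\cdot X_m\in I]\le C\langle x\rangle^2|I|+\tilde O(\eta).$$

(c) If $g$ is localised and $|t_m-\theta|\le\delta/2$, the error in (a) is $O(\eta\langle x\rangle^2)$.

*Proof.* Put $h_k=P_{t_k,t_m}g$, $q_k=t_m-t_k$ and $\ell_k=\epsilon+\sqrt{q_k}$. By (6) and admissibility, for $p\le7$,
$$\|\nabla^ph_k\|\le Cq_k^{-p/2},\qquad\|\nabla^ph_k\|=\tilde O(\ell_k^{-p}).\tag{7}$$
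Also $\epsilon^6\sum_{j\le k}\ell_j^{-p}=\tilde O(\ell_k^{2-p})$ for $p\ge2$. The error $\mathbb Eg(X_m)-P_{s,t_m}g(x)$ is the sum, over $ns\le k<m$, of the expectations of (5) with $f=h_{k+1}$.

(a) The $k$th term is $\epsilon^6\tilde O(\eta\ell_{k+1}^{-1}+\epsilon^3\ell_{k+1}^{-3})$. Summing proves the claim.

(b) Multiply $L^{-2}\langle x'\rangle^2$ by two smooth cutoffs. The first is a compactly supported function of $x'/L$, equal to $1$ for $|x'|\le3L$. The second is a function of $a\cdot x'$, equal to $1$ on $I$ and supported on an interval three times as long. The product $g$ is admissible. Since $t_m-s\ge2\delta$, the decomposition used for (6) gives $L^2P_{s,t_m}g(x)\le C\langle x\rangle^2|I|$. Apply (a), and note that $\tilde O(\epsilon^2)=O(|I|)$.

(c) We treat the terms of (5) separately. By (7), the gradient terms sum to $O(\eta\langle x\rangle^2)$, and the last line sums to $\tilde O(\epsilon^4)$.

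*Second derivatives.* Let $q=q_{k+1}$. The single term with $q=0$ is $\tilde O(\epsilon^7)$. Terms with $q\ge\delta/4$ sum to $O(\epsilon^3\langle x\rangle)$. For the others, apply (6) to $g$ or to $g-g_0$. A Gaussian tail bound and $q\ge1/n$ show that
$$\nabla^2h_{k+1}(x')=O(1)\quad\text{if }|a\cdot x'|\ge\epsilon\Lambda L^2+q^{1/4}.$$
So by (b) and (7),
$$\mathbb E\big[\langle X_k\rangle|\nabla^2h_{k+1}(X_k)|\big]\le C\langle x\rangle^2q^{-3/4}+q^{-1}\tilde O(\epsilon+\eta).$$
Multiplying by $\epsilon^9$ and summing gives $O(\epsilon^3\langle x\rangle^2)$.

*Third derivatives.* Absolute values would lose a logarithm here. Instead, sum (5) with $f=\nabla^3h_{j+1}$ over $ns\le j\le k$. By (7),
$$\mathbb E\nabla^3h_{k+1}(X_{k+1})=\nabla^3h_{ns}(x)+\tilde O\big(\eta\ell_{k+1}^{-2}+\epsilon^3\ell_{k+1}^{-4}\big).$$
Replacing $X_{k+1}$ by $X_k$ costs $\tilde O(\epsilon^3\ell_{k+1}^{-4})$, and $\nabla^3h_{ns}(x)=O(1)$. Hence the terms containing $V_3$ sum to $\epsilon^3\big(O(1)+\tilde O(\eta+\epsilon)\big)=O(\epsilon^3)$. ∎

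## 6. The Brownian survival function

Put $\gamma=\Lambda^2/G_i$, so that $F_i\gamma^2=\Lambda$. Put $e=V(\theta)a/G_i$, so that $a\cdot e=1$. For a time $\tau$ and a point $x'$, use the coordinates
$$w=\frac{a\cdot x'}{\epsilon\Lambda},\qquad\xi=\Pi x':=x'-(a\cdot x')e\in a^\perp,\qquad z=w+\frac{\tau^2}2 .$$

Let $\mathcal B$ be a Brownian motion with covariance $\epsilon^2\gamma V(\theta)$ per unit time. Its $w$-coordinate is a standard Brownian motion. Its $\xi$-coordinate is independent of that one, because $\Pi V(\theta)a=0$. Its space-time generator is
$$\mathcal L=\partial_\tau+\tfrac12\epsilon^2\gamma V(\theta)\cdot\nabla^2=\partial_\tau+\tfrac12\partial_w^2+\tfrac12\epsilon^2\gamma\,\Pi V(\theta)\Pi^\top\cdot\nabla_\xi^2 .$$
Since $V$ is Lipschitz, for $t,t'=\theta+\tilde O(\epsilon^2)$ we have
$$\epsilon^2\gamma\big(\bar\tau(t')-\bar\tau(t)\big)V(\theta)=\int_t^{t'}V+\tilde O(\epsilon^4).\tag{8}$$

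Define $t^*$ by $\bar\tau(t^*)=2L$, and put $\phi^*=\phi_i(t^*,\cdot)$. For $z\ge0$ let
$$v(\tau,x')=\mathbb E\big[\phi^*(\mathcal B_{2L});\ z>0\text{ throughout }[\tau,2L]\ \big|\ \mathcal B_\tau=x'\big].$$
Let $v_0$ be the same expectation without the survival condition.

**Lemma 7.** The function $v$ has a $C^{10}$ extension to $\{|\tau|\le L+1\}\times\mathbb R^d$ that vanishes for $z=0$ and for $z\le-1$. If $\partial$ is any derivative in $(\tau,w,\xi)$ of order between $0$ and $10$, then:

(a) $\partial v=\tilde O(1)$. For $\tau\le-L+1$, derivatives in $\xi$ alone are $O(1)$.

(b) For $z\le1$ we have $|\partial v|\le C\exp(\tau)$. If also $\tau\le-L+1$, then $\partial v$ is negligible.

(c) $\partial(v-v_0)$ is negligible if $w\ge L^2$, or if $\tau\ge L-1$ and $w\ge-L^2/4$.

(d) For $p\le3$, $\partial_w^p\mathcal Lv$ vanishes when $z\ge0$ and is $\tilde O(|z|^5)$ when $z<0$.

*Proof.* We use the following standard estimate. Let $f$ be a bounded solution of $\partial_\tau f+\frac12\partial_w^2f=0$ in
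$$\mathcal Q=\{|\tau-\tau_0|<1,\ |z-z_0|<1,\ z>0\},$$
vanishing continuously on any part of the boundary where $z=0$. Then $f$ is smooth up to that part, and each derivative at $(\tau_0,z_0)$ is at most $C\langle\tau_0\rangle^C\sup_{\mathcal Q}|f|$.

To see this, write the equation in the coordinates $(\tau,z)$ as $f_\tau+\tau f_z+\frac12f_{zz}=0$. Rescale parabolically by $\langle\tau_0\rangle^{-1}$. The coefficients and their derivatives become uniformly bounded, so the local interior and boundary Schauder estimates apply [LSU, Chapter IV, §10].

By independence, $v(\tau,w,\xi)$ is a Gaussian average, in $\xi$ alone, of
$$v_1(\tau,w,\xi)=\mathbb E\big[\phi^*(\epsilon\Lambda W_{2L}\,e+\xi);\ \text{survival}\ \big|\ W_\tau=w\big].$$
Each $\xi$-derivative of $v_1$ solves the equation above. It is bounded by $C\pi(\tau,w)$, where $\pi$ is the survival probability. The estimate therefore bounds all spatial derivatives of $v$, and the equation $\mathcal Lv=0$ bounds its time derivatives. This proves (a) for $z\ge0$.

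If $z\le2$ and $\tau<0$, survival requires the $w$-coordinate to be positive at time $0$. Hence $\pi\le C\exp(-c|\tau|^3)$. This proves (b) for $z\ge0$.

Within unit $(\tau,z)$-distance of the regions in (c), killing requires a displacement of at least $L^2/5$ in time at most $4L$. So $1-\pi\le C\exp(-cL^3)$ there. Applying the interior estimate to the difference between $v_1$ and its unkilled version proves (c).

For $z<0$, define $v$ as its Taylor polynomial of degree $10$ in $z$ at $z=0+$, times a smooth cutoff equal to $1$ for $z\ge-1/2$ and to $0$ for $z\le-1$. This preserves (a) and (b). Finally, $\mathcal Lv$ is $C^8$, has derivatives $\tilde O(1)$, and vanishes for $z\ge0$. This gives (d). ∎

Put $\chi=\epsilon+1\{|w|\le L^2\}$. Each derivative of $v_0$ involving $w$ or $\tau$ is $O(\epsilon)$, and $v=0$ for $w\le-L^2$. So (a) and (c) give
$$\partial v=\tilde O(\chi)\quad\text{whenever }\partial\text{ involves }w\text{ or }\tau.\tag{9}$$

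## 7. Crossing the window

Write the window as $\{k_-,\dots,k_+\}$, and put $\bar\tau_k=\bar\tau(t_k)$. Let $\varrho$ be a smooth compactly supported function with $|\varrho|\le1/2$ that equals the identity near $0$. Define the state-dependent time
$$\tau_k=\bar\tau_k+\varrho(\epsilon\,b\cdot X_k),\qquad b=\gamma\,a'(\theta)/\Lambda ,$$
where $a'(\theta)$ is the derivative of the function $a_i(t)$ in (4). Let $w_k,\xi_k,z_k,\chi_k$ denote values at $(\tau_k,X_k)$.

This choice of time absorbs the variation of $a_i(t)$. Indeed, $f_i''$ and $a'$ are Lipschitz, and $t_k-\theta=\epsilon^2\gamma\bar\tau_k+O(\epsilon^4\bar\tau_k^2)$. So for $|X_k|\le3L$, formula (4) gives
$$\begin{aligned}\frac{Y_k}{\epsilon\Lambda}&=w_k+\frac{\bar\tau_k^2}2+\epsilon\bar\tau_k\,b\cdot X_k+O\big(\epsilon^2\langle\bar\tau_k\rangle^3\langle X_k\rangle^2\big)\\&=z_k+O\big(\epsilon^2\langle\bar\tau_k\rangle^3\langle X_k\rangle^2\big).\end{aligned}\tag{10}$$
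Let $\nu$ be the first $k$ in the window with $Y_k\le0$, and set $\nu=\infty$ if there is none. Thus $\mathcal E=\{\nu=\infty\}$.

### Step 1: an approximate martingale

Suppose $k_-\le k<\nu\wedge k_+$ and $|X_k|\le3L$. The increments $\Delta w,\Delta\xi,\Delta\tau$ are $O(\epsilon^2),O(\epsilon^3),O(\epsilon^4)$ respectively. Also $\Delta\bar\tau=\epsilon^4/\gamma+\tilde O(\epsilon^6)$. From (1) and $\Pi V(\theta)a=0$,
$$\begin{gathered}\mathbb E_k\Delta w,\quad\mathbb E_k\Delta\xi,\quad\mathbb E_k\Delta\tau-\Delta\bar\tau\ =\ \tilde O(\epsilon^5\eta),\\
\mathbb E_k(\Delta w)^2=\Delta\bar\tau+\tilde O(\epsilon^7),\qquad\mathbb E_k\Delta w\,\Delta\xi=\tilde O(\epsilon^7),\\
\mathbb E_k(\Delta\xi)^{\otimes2}=\epsilon^2\gamma\,\Pi V(\theta)\Pi^\top\Delta\bar\tau+\tilde O(\epsilon^8),\\
\mathbb E_k\Delta w\,\Delta\tau=\mu_1\epsilon^2\Delta\bar\tau+\tilde O(\epsilon^8),\qquad\mathbb E_k(\Delta w)^3=6\mu_2\epsilon^2\Delta\bar\tau+\tilde O(\epsilon^8).\end{gathered}$$
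The constants are $\mu_1=\gamma a^\top V(\theta)b/\Lambda$ and $\mu_2=\gamma V_3(\theta)\cdot a^{\otimes3}/(6\Lambda^3)$.

Among the remaining monomials, $\Delta\xi\,\Delta\tau$ and $(\Delta w)^2\Delta\xi$ are $O(\epsilon^7)$, and all others are $O(\epsilon^8)$. In Taylor's formula, every error of order $\epsilon^7$ multiplies a derivative covered by (9). Hence, for $f=v$ and for $f=\partial_w^3v$,
$$\mathbb E_k\Delta f(\tau_k,X_k)=\Delta\bar\tau\,\big[\mathcal Lf+\epsilon^2(\mu_1\partial_w\partial_\tau f+\mu_2\partial_w^3f)\big]+\tilde O(\epsilon^7\chi_k+\epsilon^5\eta).$$

Since $Y_k>0$, (10) gives $z_k\ge-\tilde O(\epsilon^2)$. By Lemma 7(d), the term $\mathcal Lf$ can be absorbed in the error, and $\partial_w\partial_\tau v=-\frac12\partial_w^3v+\tilde O(\epsilon^2)$. With $\mu=\mu_2-\mu_1/2$, we obtain
$$\mathbb E_k\Delta v=\mu\epsilon^2\Delta\bar\tau\,\partial_w^3v+\tilde O(\epsilon^7\chi_k+\epsilon^5\eta),\qquad\mathbb E_k\Delta(\partial_w^3v)=\tilde O(\epsilon^6+\epsilon^5\eta).$$
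Consequently the corrected process
$$J_k=\big(v-\mu\epsilon^2\bar\tau_k\,\partial_w^3v\big)(\tau_k,X_k)$$
satisfies $\mathbb E_k\Delta J_k=\tilde O(\epsilon^7\chi_k+\epsilon^5\eta)$.

The window has $\tilde O(\epsilon^{-4})$ steps, and $\mathbb E\chi_k=\tilde O(\epsilon+\eta)$ by Lemma 6(b). Summing,
$$\mathbb EJ_{\nu\wedge k_+}-\mathbb EJ_{k_-}=\tilde O(\epsilon^4+\epsilon\eta)=O(\eta).\tag{11}$$

### Step 2: paths that exit

We claim that
$$\mathbb E\big[|J_\nu|;\ \nu\le k_+\big]=O(\eta\langle x\rangle^2).\tag{12}$$
Work on the event (3). If $\nu=k_-$, then $J_\nu$ is negligible by (10) and Lemma 7(b). Otherwise $Y_{\nu-1}>0\ge Y_\nu$. Since $\Delta z=O(\epsilon^2)$, (10) gives $|z_\nu|\le C\epsilon^2\langle\bar\tau_\nu\rangle^3\langle X_\nu\rangle^2$. As $v$ vanishes at $z=0$, Lemma 7(b) yields
$$|J_\nu|\le C\epsilon^2\exp(\bar\tau_\nu)\langle\bar\tau_\nu\rangle^3\langle X_\nu\rangle^2.\tag{13}$$
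We also have $|w_\nu+\bar\tau_\nu^2/2|\le1$.

For an integer $j$, let $A_j$ be the intersection of (3) with $\{k_-<\nu\le k_+,\ j\le\bar\tau_\nu<j+1\}$. Let $k(j)$ be the first index in the window with $\bar\tau_k\ge\min(j,0)$. On $A_j$ we have $\langle X_\nu\rangle\le2\langle X_{k(j)}\rangle$. By Lemma 6(b), every unit interval $I$ satisfies
$$\mathbb E\big[\langle X_{k(j)}\rangle^2;\ w_{k(j)}\in I\big]\le\alpha,\qquad\text{where }\alpha=C\epsilon\langle x\rangle^2+\tilde O(\eta).$$

If $j\le0$, then (2) gives
$$\mathbb P(A_j\mid\mathcal F_{k(j)})\le C\exp\Big(-c\big(|w_{k(j)}+j^2/2|-|j|-2\big)_+^2\Big).$$
Summing over unit intervals gives $\mathbb E[\langle X_\nu\rangle^2;A_j]\le C\langle j\rangle\alpha$.

If $j\ge1$, then on $A_j$ the path has not exited at time $k(0)$, so $w_{k(0)}\ge-1$. Now (2) gives
$$\mathbb P(A_j\mid\mathcal F_{k(0)})\le C\exp\Big(-c\,\frac{(w_{k(0)}+j^2/2-1)_+^2}{j+1}\Big).$$
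Summing over unit intervals in $[-1,\infty)$ gives $\mathbb E[\langle X_\nu\rangle^2;A_j]\le C\exp(-cj^3)\alpha$.

These bounds are summable against the weights $\exp(j)\langle j\rangle^3$ from (13). The total is $O(\epsilon^2\alpha)$, which proves (12).

### Step 3: paths that survive

On $\mathcal E$ and (3), we have $w_{k(0)}\ge-1$, and therefore $w_{k_+}\ge-CL^{3/2}$. Lemma 7(c) lets us replace $v$ by $v_0$ in $J_{k_+}$. Using $\partial_\tau v_0=O(\epsilon^2)$, $\partial_w^3v_0=O(\epsilon^3)$ and (8), we get
$$J_{k_+}=\phi_i(t_{k_+},X_{k_+})+O(\epsilon^3\langle X_{k_+}\rangle).$$
Since $\phi_i$ has bounded derivatives, summing (5) gives
$$\mathbb E_{k_+}\phi_i(s_i,X_{ns_i})=\phi_i(t_{k_+},X_{k_+})+O(\eta\langle X_{k_+}\rangle^2).$$
Together with (11) and (12), these show that the left side of Proposition 5 is $\mathbb EJ_{k_-}+O(\eta\langle x\rangle^2)$.

Put $L'=-\bar\tau_{k_-}$. Then $J_{k_-}=g(X_{k_-})$, where
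$$g(x')=\big(v+\mu\epsilon^2L'\partial_w^3v\big)\big(-L'+\varrho(\epsilon\,b\cdot x'),\,x'\big).$$
By Lemma 7, $g$ is localised, with $g_0$ the same expression formed from $v_0$. So Lemma 6(c) gives
$$\mathbb E\big[1_{\mathcal E}\,\phi_i(s_i,X_{ns_i})\big]=\mathbb Eg(U)+O(\eta\langle x\rangle^2),\qquad U\sim\mathcal N\Big(x,\int_s^{t_{k_-}}V\Big).\tag{14}$$

## 8. The Gaussian computation

Put $\zeta=b\cdot U$. Outside a negligible event, Taylor's formula in $\tau$ and (9) give
$$g(U)=v+\epsilon\zeta\,\partial_\tau v+\tfrac12\epsilon^2\zeta^2\partial_\tau^2v+\mu\epsilon^2L'\partial_w^3v+\tilde O(\epsilon^3\chi),$$
with all terms evaluated at $(-L',U)$. The remainder has expectation $\tilde O(\epsilon^4)$.

At this time $\mathcal Lv$ and its derivatives are negligible, by Lemma 7(b) and (d). So $\partial_\tau$ may be replaced by $-\frac12\epsilon^2\gamma V(\theta)\cdot\nabla^2$. Also $\partial_w=\epsilon\Lambda\,e\cdot\nabla$.

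For $j\le2$ and $p\le4$, the product rule writes $\zeta^j\nabla^pv$ as a sum of derivatives of the functions $\zeta^{j'}v$ with $j'\le j$. Thus (6) gives $\mathbb E[\zeta^j\nabla^pv]=O(\langle x\rangle^2)$. Each correction term carries a factor $O(\epsilon^3)$, so
$$\mathbb Eg(U)=\mathbb Ev(-L',U)+O(\epsilon^3\langle x\rangle^2).\tag{15}$$

Let $\Xi'$ be the $\xi$-increment of $\mathcal B$ over $[-L',2L]$, independent of $U$. Define
$$\Theta(r_1,r_2)=\mathbb E\big[\phi^*(U+\Xi'+r_2e);\ a\cdot U+r_1>0\big].$$
Every derivative of $\Theta$ is $O(1)$: write it in terms of $U+r_1e$ and apply (6). By the definition of $v$ and Lemma 7(b), up to a negligible error,
$$\mathbb Ev(-L',U)=\mathbb E\,\Theta(\epsilon\Lambda R_1,\epsilon\Lambda R_2).$$

Let $(R_1',R_2')$ be Gaussian with the mean and covariance displayed in Lemma 4(ii), and independent of $U$ and $\Xi'$. Expand $\Theta$ to third order about $(-\epsilon\Lambda\Omega,0)$. By that lemma, replacing $(R_1,R_2)$ with $(R_1',R_2')$ costs $O(\epsilon^3)+\tilde O(\epsilon^4)$. Hence
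$$\mathbb Ev(-L',U)=\mathbb E[\phi^*(U_2);\ U_1>0]+O(\epsilon^3),\tag{16}$$
where $U_1=a\cdot U+\epsilon\Lambda R_1'$ and $U_2=U+\Xi'+\epsilon\Lambda R_2'e$.

The pair $(U_1,U_2)$ is Gaussian with mean $(a\cdot x-\epsilon\Lambda\Omega,\ x)$. By the definition of $L'$ and by (8),
$$\begin{gathered}\operatorname{Var}U_1=\int_s^\theta a^\top Va-\kappa\epsilon^2\Lambda^2,\qquad\operatorname{Cov}(U_2,U_1)=\int_s^\theta Va+\tilde O(\epsilon^4),\\\operatorname{Cov}U_2=\int_s^{t^*}V+\tilde O(\epsilon^4).\end{gathered}$$

Insert the definition of $\phi^*$. The expectation on the right of (16) becomes the Gaussian orthant probability defining $\phi_{i-1}(s,x)$, with its covariance perturbed by $\tilde O(\epsilon^4)$. That covariance is uniformly positive definite, so the perturbation changes the probability by $\tilde O(\epsilon^4)$. Combining (14), (15) and (16) proves Proposition 5, and hence Theorem 1. ∎

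## 9. Random starts, hypergraphs and sharpness

**Proof of the expansion in Theorem 2.** Apply Theorem 1 conditionally on $\mathcal F_0$. The event $|X_0|>L$ is negligible, and $\mathbb E|X_0|^2=O(1)$. The function $\Psi_n(\Sigma^0,\cdot)$ is a mixture of indicators of upper orthants. So (A4) lets us replace $(a_i\cdot X_0)_i$ by the Gaussian vector at cost $O(n^{-1/2})$. Convolving the two Gaussian laws gives $\Psi_n(\Sigma,u)+O(n^{-1/2})$. The expanded form follows from Taylor's formula and the identity $\partial\Phi_S/\partial S_{ii}=\frac12\partial_i^2\Phi_S$. ∎

**Proof of Corollary 3.** Let $z_1(k)$ and $z_2(k)$ count the vertices of degree one and of degree at least two after $k$ steps of leaf removal. If $\sigma$ is the first zero of $z_1$, the core has $n-\sigma$ edges. We use four facts from [DM].

1. The pair $(z_1,z_2)$ is a Markov chain with bounded jumps. Fix $\bar\theta<1$. While $z_1>0$, near the fluid path on $[0,\bar\theta]$, its kernel is within $O(1/n)$ of the multinomial kernel [DM, (2.1)] (Lemmas 3.1 and 4.5).
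2. The initial state has mean $ny(0,\rho)+O(1)$ and sub-Gaussian tails on the scale $\sqrt n$. Its linear functionals satisfy a Berry–Esseen bound $O(n^{-1/2})$. The limiting mean and covariance are smooth in $\rho$ (Lemma 4.4, (2.4) and (2.10)).
3. At $\rho_c$, the function $y_1$ has exactly one zero in $[0,1)$, and its second derivative is positive there (Proposition 4.2).
4. For some $c>0$, a nonempty core with at most $cn$ edges has probability $O(n^{1-l/2})$ (Lemma 4.7).

Take $Z_k=(z_1(k),z_2(k),k)$, $\psi(x)=x_1$, $\omega=0$, and $\bar\theta$ close to $1$. The moments of the multinomial kernel are smooth near the path once $\max(x_1,0)$ is replaced by $x_1$ in its parameters.

At the tangency, the increment of $z_1$ under this kernel is $-1+\operatorname{Bin}(l-1,\mathfrak p_1)$ and has mean zero. Therefore $G_1=(l-2)/(l-1)>0$. Theorem 2 now applies, uniformly for bounded $r$, with $\Gamma/\sqrt\Sigma=1/\alpha_l$ and $\Lambda_1/\sqrt\Sigma=\beta_l$. By fact 4, $P_l=\mathbb P(\sigma\le n\bar\theta)+O(n^{-1/2})$. This gives the expansion.

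On $0\le r\le1$, the function $P_l(n,\rho_c+rn^{-1/2})$ is a step function with at most $\sqrt n+1$ jumps. Its total change is bounded away from zero. So one jump has size at least $cn^{-1/2}$, which proves the last assertion. ∎

**Irregular ensembles.** Section 5 of [S] reduces the core problem for irregular hypergraphs to his exit problem with $\omega=0$, at cost $O(n^{-1/2})$. At each tangency the normal increment is $-1+\operatorname{Bin}(\ell-1,\mathfrak p_1)$, with $\ell\ge3$ random, and has mean zero. Hence $0<\mathfrak p_1<1$ and $G_i>0$. Through that reduction, Theorem 2 also gives three terms and error $O(n^{-1/2})$ in [S, Theorem 1.3].

**Sharpness in Theorem 2.** Corollary 3 settles the case $\omega=0$. For $\omega>0$, take $d=2$, $\bar\theta=1$, $y(0)=(0,1/8)$ and $\psi(x)=x_2$. At rescaled state $x$, let the first coordinate increase by $1$, and let the second move by $\pm1$ with mean $x_1-1/2$. Then $y_2(t)=(t-1/2)^2/2$, $F_1=G_1=1$ and $a_1=(1/2,1)$.

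Adding $n^{-1+\omega}$ to this mean preserves the hypotheses and all the limiting data. It is also equivalent to starting the original chain from $X_0=(\eta,0)$. By Theorem 1 with exponent $0$, it changes the survival probability by an amount of exact order $\eta$. So no formula in the limiting data can have error $o(n^{-1/2+\omega})$ for both chains. ∎

## References

[B] A. D. Barbour, Brownian motion and a sharply curved boundary, *Adv. Appl. Probab.* 13 (1981).

[DM] A. Dembo and A. Montanari, Finite size scaling for the core of large random hypergraphs, *Ann. Appl. Probab.* 18 (2008); arXiv:math/0702007.

[DS] H. E. Daniels and T. H. R. Skyrme, The maximum of a random walk whose mean path has a maximum, *Adv. Appl. Probab.* 17 (1985).

[G] P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, *Probab. Theory Related Fields* 81 (1989), 79–109.

[JLM] S. Janson, G. Louchard and A. Martin-Löf, The maximum of Brownian motion with parabolic drift, *Electron. J. Probab.* 15 (2010); arXiv:1002.0497.

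[LSU] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.

[P] L. P. R. Pimentel, On the location of the maximum of a continuous stochastic process, arXiv:1207.4469.

[S] K. Szczegot, Sharp approximation for density dependent Markov chains, arXiv:0908.2088.

[W] M. Wu, Decoding failure biases IBLT count measurements: a Gaussian-selection law at the peeling threshold, arXiv:2610.21418.
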